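\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\overline\phi}
\newcommand{\lo}{\underline\phi}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\noindent{\Large\bf Traveling waves for nonlocal bistable equations\\
with an arbitrary L\'evy generator}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\quad
We study monotone traveling waves of $u_t=Lu+f(u)$, where $L$ generates a L\'evy process on the line. We prove that a wave exists for every $L$ and every continuous bistable $f$. No symmetry, moment or nondegeneracy condition is needed. For $f$ of ignition type we give a necessary and sufficient condition for existence. For Lipschitz bistable $f$ the wave speeds form a compact interval. We give two conditions under which it is a point, and we show that it need not be a point, even for a convolution equation with $f\in C^\infty$.

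\medskip
\noindent Keywords: L\'evy operator, convolution model, discrete bistable equation, counter-propagation, nonuniqueness of speed.

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}u_t=Lu+f(u),\end{equation}
where
\begin{equation}\label{L}
Lu(x)=au''(x)+bu'(x)+\int\big(u(x-y)-u(x)+y1_{|y|\le1}u'(x)\big)\,d\mu(y).
\end{equation}
Here $a\ge0$, $b\in\R$, and $\mu$ is a Borel measure on $\R\setminus\{0\}$ with $\int\min\{1,y^2\}\,d\mu<\infty$. These operators are exactly the generators of L\'evy processes on $\R$. A special case of (\ref{eq}) is
\begin{equation}\label{conv}u_t=\mu*u-u+f(u)\end{equation}
with a Borel probability measure $\mu$ on $\R$. The function $f$ is continuous on $[0,1]$, vanishes at $0$ and $1$, and satisfies
\[f<0\text{ in }(0,\alpha),\qquad f=0\text{ on }[\alpha,\beta],\qquad f>0\text{ in }(\beta,1)\]
for some $0\le\alpha\le\beta<1$ with $\beta>0$. We call $f$ {\it bistable} if $\alpha>0$ (the usual case is $\alpha=\beta$), and {\it of ignition type} if $\alpha=0$.

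A {\it profile} of speed $c$ is a nondecreasing function $\phi:\R\to[0,1]$ with
\begin{equation}\label{tw}c\phi'=L\phi+f(\phi)\end{equation}
in the sense of distributions. It is a {\it traveling wave} if $\phi(-\infty)=0$ and $\phi(+\infty)=1$. We write $S$ for the set of speeds of traveling waves. For (\ref{conv}), a profile is $C^1$ if $c\ne0$, and its left continuous version satisfies (\ref{tw}) at every point if $c=0$. Thus $\phi(x+ct)$ solves (\ref{conv}) in the ordinary sense.

Our main result has no hypothesis beyond bistability.

\begin{theorem}\label{T1}
For every operator (\ref{L}) and every continuous bistable $f$, equation (\ref{eq}) has a traveling wave. Moreover, $S$ is compact.
\end{theorem}

For instance, $L$ may be a stable generator of any order and any skewness, or a lattice operator of infinite range, and $f$ may be $u^2(u-\alpha)^3(1-u)$. In the ignition case there is an obstruction, which we identify exactly.

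\begin{theorem}\label{T2}
Let $f$ be of ignition type. Then (\ref{eq}) has a traveling wave if and only if
\begin{equation}\label{E}
\int_{y<-1}\frac{|y|}{1+\int_1^{|y|}\mu((z,\infty))\,dz}\,d\mu(y)<\infty.
\end{equation}
\end{theorem}

Condition (\ref{E}) can hold when both tails of $\mu$ have infinite first moment. If $\mu((-\infty,-z))=z^{-p}$ and $\mu((z,\infty))=z^{-q}$ for large $z$, with $p\le1$, it holds exactly when $q<p$.

One would also expect the bistable speed to be unique with no further hypothesis. This is false, although it is true in two broad cases.

\begin{theorem}\label{T3}
Let $f$ be bistable and Lipschitz continuous. Then $S$ is a compact interval. It is a single point if either of the following holds:

{\rm(i)} $f$ is nonincreasing near $0$ and near $1$;

{\rm(ii)} $f\in C^1([0,1])$ and $\int_{|y|>1}e^{\lambda|y|}\,d\mu(y)<\infty$ for some $\lambda>0$.
\end{theorem}

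\begin{theorem}\label{T4}
{\rm(i)} For $\mu=\frac12(\delta_{-1}+\delta_1)$ there is a Lipschitz bistable $f$ with $\alpha=\beta$ such that (\ref{conv}) has a traveling wave of every speed in $[0,\frac1{200}]$.

{\rm(ii)} There are a probability measure $\mu$ on $\mathbb Z$ and a bistable $f\in C^\infty$ with $\alpha=\beta$ and $f'(\alpha)>0$ such that (\ref{conv}) has a traveling wave of every speed in $[0,1]$.
\end{theorem}

So neither hypothesis in Theorem \ref{T3} (ii) can be dropped. We do not determine how far the exponential moment can be weakened, and we do not study regularity, uniqueness or stability of profiles.

For (\ref{conv}) with a density, bistable waves were constructed by Bates, Fife, Ren and Wang [3], Chen [5] and Coville [8]. Yagisita [16] treated every probability measure, assuming $f\in C^1$, $\alpha=\beta$ and $f'(\alpha)>0$. Fang and Zhao [10] developed a general theory for monotone semiflows. The example in Theorem \ref{T4} (ii) satisfies the hypotheses of [16]. For the fractional Laplacian see Chmaj [7] and Gui and Zhao [12]. Achleitner and Kuehn [1] treated skew stable generators of order in $(1,2)$.

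The closest result for general L\'evy measures is that of Bouin and Coville [4]. They assume that $\mu$ is symmetric and has no atoms, and that $f\in C^1$ satisfies $f'(0)<0$, $f'(1)<0$, $f'(\alpha)>0$ and $\int_0^1f\ne0$. They also obtain regularity and uniqueness results, and they describe existence for nonsymmetric unbounded measures as largely open. Theorem \ref{T1} settles that question for bistable $f$. Ignition waves are constructed under first moment conditions in [4, 8]. For the fractional Laplacian they exist exactly when the order exceeds one [11, 14]. Uniqueness of the speed under conditions like Theorem \ref{T3} (i) is classical for particular operators [2, 3, 5, 8]. We know of no earlier example like those of Theorem \ref{T4}.

Following [4, 7], we approximate $L$ by convolution operators, for which [16] supplies waves. Following [16], we normalize the approximate waves at two levels, and we exclude their splitting by an inequality between the speeds of the two pieces, called counter-propagation in [10]. In [16] this inequality comes from linearization at $\alpha$. The new ingredient is an identity which proves it for all $L$ and $f$.

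Section 2 states three general propositions, and Section 3 proves them. Theorems \ref{T1} and \ref{T2} are proved in Section 4, Theorem \ref{T3} in Section 5, and Theorem \ref{T4} in Section 6. Section 7 records the known results that we use.

\section{General propositions for monotone profiles}

Let $Y_t$ be the L\'evy process with generator $L$ and $Y_0=0$, and let $P_tu(x)=E\,u(x+Y_t)$. For $\zeta\in C_c^\infty(\R)$ we have $L\zeta\in L^1$ and $\int L\zeta=0$. For bounded $u$, the distribution $Lu$ is defined by $(Lu)*\zeta=u*L\zeta=L(u*\zeta)$. Thus (\ref{tw}) means that
\begin{equation}\label{weak}
c\,\phi*\zeta'=\phi*L\zeta+f(\phi)*\zeta\qquad\text{for all }\zeta\in C_c^\infty(\R).
\end{equation}
A {\it mollifier} is such a $\zeta$ with $\zeta\ge0$ and $\int\zeta=1$. We put $[\phi]:=\phi(+\infty)-\phi(-\infty)$.

The first proposition is the counter-propagation identity.

\begin{proposition}\label{P5}
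Let $\phi_-$ and $\phi_+$ be nonconstant profiles of speeds $c_-$ and $c_+$, with $f(\phi_-)\le0\le f(\phi_+)$. Then
\begin{equation}\label{id}
c_+-c_-=\frac1{[\phi_+]}\int_\R|f(\phi_+)|\,dx+\frac1{[\phi_-]}\int_\R|f(\phi_-)|\,dx.
\end{equation}
Moreover, $c_-<c_+$ unless $L=c_-\partial_x$.
\end{proposition}

The second concerns limits of waves. Put $L^{(n)}:=n(P_{1/n}-I)$ and consider the following situation.

\medskip\noindent
(H) Either $L_n=L$ for all $n$, or $L_n=L^{(n)}$ for all $n$. The continuous functions $f_n$ converge to $f$ uniformly on $[0,1]$, and $\phi_n$ is a traveling wave of speed $c_n$ for $u_t=L_nu+f_n(u)$.

\begin{proposition}\label{P6}
Assume {\rm(H)} with $f$ bistable. Then $\{c_n\}$ is bounded, and each of its limit points belongs to $S$.
\end{proposition}

The third is a quantitative comparison principle.

\begin{proposition}\label{P7}
Let $F$ be Lipschitz on $\R$, and let $\delta:=c_2-c_1>0$. Let $\phi_1,\phi_2$ be bounded, nondecreasing and left continuous, with
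\[c_1\phi_1'\ge L\phi_1+F(\phi_1),\qquad c_2\phi_2'\le L\phi_2+F(\phi_2).\]
Put $m(h):=\sup_x(\phi_2(x+h)-\phi_1(x))^+$.

{\rm(i)} Let $\eta\ge0$. Suppose that $F(v)-F(u)\le\eta(v-u)$ whenever $u=\phi_1(x)<v=\phi_2(x+h)$ for some $x$ and some $h\le h_0$. Then $m(h_0)\le e^{\eta(h_0-h)/\delta}m(h)$ for all $h\le h_0$.

{\rm(ii)} If $\phi_2(+\infty)>\phi_1(-\infty)$, then $m(h)>0$ for every $h$.
\end{proposition}

\section{Proof of the general propositions}

\pf{Proof of Proposition \ref{P5}}
The derivatives $p_\pm:=\phi_\pm'$ are finite positive measures of mass $[\phi_\pm]$. The bounded function $p_-*\phi_+-p_+*\phi_-$ has derivative $p_-*p_+-p_+*p_-=0$. So it is a.e.\ constant, and its convolution with $L\zeta$ vanishes. Take a mollifier $\zeta$. Convolve (\ref{weak}) for $\phi_+$ with $p_-$, convolve (\ref{weak}) for $\phi_-$ with $p_+$, and subtract. The terms containing $L$ cancel, and we get
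\[(c_+-c_-)\,p_-*p_+*\zeta=p_-*|f(\phi_+)|*\zeta+p_+*|f(\phi_-)|*\zeta.\]
Integration over $\R$ gives (\ref{id}) by Tonelli's theorem.

Suppose $c_+=c_-=c$. Then $f(\phi_-)=0$ a.e., and differentiating (\ref{weak}) gives $p_-*(L\zeta-c\zeta')=0$. The Fourier transforms of $p_-$ and $\zeta$ do not vanish near the origin. Hence the symbol $\ell$ of $L$ satisfies $\ell(\xi)=ic\xi$ for small $\xi$. Since
\[{\rm Re}\,\ell(\xi)=-a\xi^2-\int(1-\cos y\xi)\,d\mu(y),\]
we get $a=0$ and $\mu=0$, and then $b=c$.
\qed

\begin{lemma}\label{L8}
Assume {\rm(H)} and let $\theta\in(0,1)$. Translate $\phi_n$ so that $\phi_n\le\theta$ for $x<0$ and $\phi_n\ge\theta$ for $x>0$.

{\rm(i)} If $c_n\to c\in\R$ along a subsequence, then a further subsequence of $\phi_n$ converges pointwise to a profile $\phi$ of speed $c$, with $\phi(-\infty)\le\theta\le\phi(+\infty)$ and $f(\phi(\pm\infty))=0$.

{\rm(ii)} If $c_n\to\pm\infty$ along a subsequence, then a further subsequence of $\phi_n(|c_n|\,\cdot)$ converges pointwise to a nondecreasing $C^1$ solution of $\pm\psi'=f(\psi)$ with $\psi(0)=\theta$. In particular, $\pm f(\theta)\ge0$.
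\end{lemma}

\pf{Proof}
Since $L^{(n)}\zeta=n\int_0^{1/n}P_tL\zeta\,dt$, we have $L_n\zeta\to L\zeta$ in $L^1$ and $\|L_n\zeta\|_1\le\|L\zeta\|_1$.

(i) By Helly's theorem and dominated convergence, (\ref{weak}) passes to the limit along a subsequence. Letting $x\to\pm\infty$ in (\ref{weak}) gives $f(\phi(\pm\infty))=0$.

(ii) Put $\zeta_R:=R^{-1}\zeta(\cdot/R)$. By Taylor's formula and dominated convergence,
\[\|L\zeta_R\|_1\le\frac CR+\int_{|y|>1}\|\zeta(\cdot-y/R)-\zeta\|_1\,d\mu(y)\to0\qquad(R\to\infty).\]
Let $R=|c_n|$ and $\psi_n=\phi_n(R\,\cdot)$. Evaluating the equation of $\phi_n$, convolved with $\zeta_R$, at $Rx$ gives
\[|\pm\psi_n*\zeta'-f_n(\psi_n)*\zeta|\le\|L\zeta_R\|_1.\]
So a Helly limit $\psi$ satisfies $\pm\psi'=f(\psi)$ in distributions. It is therefore Lipschitz, hence $C^1$, and $\psi(0)=\theta$.
\qed

\pf{Proof of Proposition \ref{P6}}
Fix $\theta_-\in(0,\alpha)$ and $\theta_+\in(\beta,1)$. Since $f(\theta_-)<0<f(\theta_+)$, Lemma \ref{L8} (ii) shows that $\{c_n\}$ is bounded.

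Let $c$ be a limit point. Lemma \ref{L8} (i), applied with $\theta_-$ and with $\theta_+$, gives profiles $\phi_-$ and $\phi_+$ of the same speed $c$ such that
\[\phi_-(-\infty)=0,\quad\phi_-(+\infty)\in[\alpha,\beta]\cup\{1\},\]
\[\phi_+(-\infty)\in\{0\}\cup[\alpha,\beta],\quad\phi_+(+\infty)=1.\]
If neither is a traveling wave, then $f(\phi_-)\le0\le f(\phi_+)$, and Proposition \ref{P5} gives $L=c\partial_x$. In that case $1_{(0,\infty)}$ is a traveling wave of speed $c$. So $c\in S$ in all cases.
\qed

\pf{Proof of Proposition \ref{P7}}
(i) Let $K$ be a Lipschitz constant of $F$. For $0\le t\le(h_0-h)/\delta$ put
\[w(t,x):=\phi_2(x+h+c_2t)-\phi_1(x+c_1t),\qquad M(t):=\sup_xw(t,x)^+=m(h+\delta t).\]
Treating the cases $w>0$ and $w\le0$ separately, we find
\[w_t-Lw+Kw\le(K+\eta)w^+\le(K+\eta)M(t).\]
After mollification in $x$, the function $w$ is smooth with bounded derivatives. We apply Duhamel's formula for the Markov semigroup $P_t$ and then remove the mollification. This gives
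\[e^{Kt}M(t)\le M(0)+(K+\eta)\int_0^te^{Ks}M(s)\,ds.\]
Gronwall's inequality yields $M(t)\le e^{\eta t}M(0)$.

(ii) Part (i) always applies with $\eta=K$. So $m(h)=0$ would imply $m(h_0)=0$ for all $h_0\ge h$, and hence $\phi_2(+\infty)\le\phi_1(-\infty)$.
\qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\pf{Proof of Theorem \ref{T1}}
Choose smooth functions $g_n$ converging to $f$ uniformly on $[0,1]$, with $g_n\le0$ on $[0,\alpha]$, $g_n\ge0$ on $[\alpha,1]$, and $g_n=0$ near $0$, $\alpha$ and $1$. Put
\[f_n(u):=g_n(u)+n^{-1}u(u-\alpha)(1-u).\]
Then $f_n$ is bistable, $\alpha$ is its only zero in $(0,1)$, and $f_n'(\alpha)>0$. Let $\nu_n$ be the law of $-Y_{1/n}$, so that $L^{(n)}u=n(\nu_n*u-u)$. Lemma \ref{L11}, applied to $\nu_n$ and $f_n/n$, gives after a change of time a traveling wave of $u_t=L^{(n)}u+f_n(u)$. By Proposition \ref{P6}, $S$ is not empty. The same proposition with $L_n=L$ and $f_n=f$ shows that $S$ is compact.
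\qed

\pf{Proof of Theorem \ref{T2}}
If $L=b\partial_x$, then (\ref{E}) holds and $1_{(0,\infty)}$ is a wave. Assume that $L$ is not of this form. Put
\[\gamma:=\limsup_{t\to\infty}Y_t/t,\qquad M_c:=\sup_{t\ge0}(Y_t-ct).\]
By Lemma \ref{L12}, $\gamma$ is a.s.\ constant, (\ref{E}) is equivalent to $\gamma<\infty$, and $M_c<\infty$ a.s.\ if and only if $c>\gamma$.

[Step 1] {\it Every nonconstant profile $\phi$ has speed $c>\gamma$.} In particular, (\ref{E}) is necessary.

For a mollifier $\zeta$, put $\psi:=\phi*\zeta-\phi(-\infty)$. Since $f\ge0$, we have $L\psi-c\psi'\le0$. So $\psi(x+Y_t-ct)$ is a nonnegative supermartingale. Fix $R$ with $\psi(R)>0$. The maximal inequality gives $P(x+M_c>R)\le\psi(x)/\psi(R)$. Letting $x\to-\infty$, we find $M_c<\infty$ a.s.

[Step 2] Assume (\ref{E}). The functions $f_n(u):=f(u)-n^{-1}u(\beta-u)^+$ are bistable. By Theorem \ref{T1}, $u_t=Lu+f_n(u)$ has a wave $\phi_n$ of some speed $c_n$. We normalize it at the level $\beta/2$ as in Lemma \ref{L8}, and we claim that
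\begin{equation}\label{tail}\phi_n(x)\le P(M_{c_n}>|x|-1)\qquad(x\le-1).\end{equation}
Take a mollifier $\zeta$ supported in $[-1,0]$, and put $\psi:=\phi_n*\zeta\ge\phi_n$. On $(-\infty,-1]$ we have $L\psi-c_n\psi'\ge\kappa\psi$ with $\kappa=\beta/(2n)$. Let $\tau$ be the first time at which $x+Y_t-c_nt>-1$. Stopped at $\tau$, the process $e^{-\kappa t}\psi(x+Y_t-c_nt)$ is a submartingale. Hence $\psi(x)\le P(\tau<\infty)+e^{-\kappa t}$ for all $t$, and (\ref{tail}) follows.

[Step 3] Fix $\theta_+\in(\beta,1)$. By Lemma \ref{L8} (ii) with $\theta_+$, the speeds $c_n$ are bounded below. Suppose that $c_n\to+\infty$ along a subsequence. Since $f=0$ on $[0,\beta]$, Lemma \ref{L8} (ii) with $\theta=\beta/2$ gives $\phi_n(-c_n)\to\beta/2$ along a further subsequence. But for any real $c'>\gamma$ and large $n$, (\ref{tail}) gives $\phi_n(-c_n)\le P(M_{c'}>c_n-1)\to0$. So we may assume $c_n\to c\in\R$.

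Lemma \ref{L8} (i) with $\theta_+$ gives a profile of speed $c$, which is nonconstant because $f(\theta_+)\ne0$. By Step 1, $c>\gamma$. Fix $c'\in(\gamma,c)$, and let $\phi$ be the profile given by Lemma \ref{L8} (i) with $\theta=\beta/2$. By (\ref{tail}), $\phi(x)\le P(M_{c'}>|x|-1)$ for $x\le-1$. Thus $\phi(-\infty)=0$, while $\phi(+\infty)\ge\beta/2$. If $\phi(+\infty)\le\beta$, then $f(\phi)=0$, and Proposition \ref{P5} with $\phi_\pm=\phi$ gives $L=c\partial_x$, which was excluded. Since $\phi(+\infty)$ is a zero of $f$, it equals $1$.
\qed

\section{Proof of Theorem \ref{T3}}

In this section $f$ is Lipschitz and bistable, and it is extended by zero outside $[0,1]$.

\pf{Proof of Theorem \ref{T3} (i)}
Suppose that $\phi_1,\phi_2$ are waves with speeds $c_1<c_2$, and define $m$ as in Proposition \ref{P7}. Let $m_-(h)$ and $m_+(h)$ be the corresponding suprema over $x\le-h/2$ and over $x\ge-h/2$. Then
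\begin{equation}\label{mpm}m_-(h)\le\phi_2(h/2),\qquad m_+(h)\le1-\phi_1(-h/2).\end{equation}
The same splitting shows that for each $\rho>0$ there is $h_0$ with the following property.

\medskip\noindent
($*$) If $h\le h_0$ and $\phi_1(x)<\phi_2(x+h)$, then both values lie in $[0,\rho]$ or both lie in $[1-\rho,1]$.

\medskip\noindent
For small $\rho$, Proposition \ref{P7} (i) therefore applies with $\eta=0$. It gives $m(h_0)\le m(h)\to0$ as $h\to-\infty$, contrary to Proposition \ref{P7} (ii).
\qed

We turn to case (ii). A change of $b$ shifts all speeds by the same amount, so we may assume
\[Lu=au''+\int\big(u(x-y)-u(x)+yu'(x)\big)\,d\mu(y).\]
Put $B:=a+\frac12\int y^2e^{\lambda|y|/2}\,d\mu(y)$. We compare the tail of a wave with a solution of a first order equation. Related asymptotics for monostable lattice equations appear in [6].

\begin{lemma}\label{L9}
Let $0<\eta\le\lambda/2$ and $0<\rho<\min\{\alpha,1/3\}$. Let $G$ be $\eta$-Lipschitz on $[0,\rho]$, with $G(0)=0$ and $G>0$ on $(0,\rho]$. Let $\psi$ solve $\psi'=G(\psi)$ on $(-\infty,0]$ with $\psi(0)=\rho$. Let $\phi$ be a wave of speed $c$.

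{\rm(i)} If $(B\eta-c)G+f<0$ on $(0,\rho]$, then $\phi(\cdot+h)\le\psi$ on $(-\infty,0]$ for some $h$.

{\rm(ii)} If $(-B\eta-c)G+f>0$ on $(0,\rho]$, then $\phi(\cdot+h)\ge\psi$ on $(-\infty,0]$ for some $h$.
\end{lemma}

\pf{Proof}
[Step 1] Let $H$ be $\eta$-Lipschitz on a compact interval, positive inside it and zero at its ends. Let $\Psi$ be a nonconstant solution of $\Psi'=H(\Psi)$. Then $|\Psi''|\le\eta\Psi'$ a.e., so $\Psi'(x+y)\le e^{\eta|y|}\Psi'(x)$. Taylor's formula gives $|L\Psi|\le B\eta H(\Psi)$ a.e. We claim that
\begin{align}
\phi\le\Psi,\ \ \phi(x_0+)=\Psi(x_0)=u\ &\Longrightarrow\ (B\eta-c)H(u)+f(u)\ge0,\label{c1}\\
\phi\ge\Psi,\ \ \phi(x_0-)=\Psi(x_0)=u\ &\Longrightarrow\ (-B\eta-c)H(u)+f(u)\le0.\label{c2}
\end{align}
For (\ref{c1}), put $w:=\Psi-\phi\ge0$ and $Q:=(B\eta-c)H(\Psi)+f(\Psi)$. If $K$ exceeds the Lipschitz constant of $f$, then $Kw-Lw+cw'\ge-Q$. Mollifying and applying the resolvent, we obtain
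\[w(x)\ge-\int_0^\infty e^{-Kt}E\,Q(x+Y_t-ct)\,dt\qquad\text{for a.e. }x.\]
The function $Q$ is bounded and uniformly continuous. Let $x\downarrow x_0$, multiply by $K$, and let $K\to\infty$. This gives $Q(x_0)\ge0$. The proof of (\ref{c2}) is the same, with $w=\phi-\Psi$.

[Step 2] We prove (i). Extend $G$ to $\R$ by constants. For $0<\sigma<\rho/2$ take
\[H(u):=\min\{G(u),\ \eta(u-\sigma),\ \eta(2-u)\}\quad\text{on }[\sigma,2],\]
and let $\Psi_\sigma$ be the solution with $\Psi_\sigma(0)=\rho$. On $(\sigma,\rho]$ we have $0<H\le G$ and $f<0$, so $(B\eta-c)H+f<0$ there. Also $\Psi_\sigma(X)>1$ for some $X$ independent of $\sigma$.

Since $\Psi_\sigma(-\infty)>0$ and $\Psi_\sigma(+\infty)>1$, there is a largest $h_\sigma$ with $\phi(\cdot+h_\sigma)\le\Psi_\sigma$, and there is a contact point $x_0$ as in (\ref{c1}). By (\ref{c1}), the contact value lies in $(\rho,1]$. Hence $x_0<X$ and $\phi(X+h_\sigma)>\rho$. So $h_\sigma$ is bounded below by some $h$ independent of $\sigma$. Now $\phi(\cdot+h)\le\Psi_\sigma$, and $\Psi_\sigma\to\psi$ on $(-\infty,0]$ as $\sigma\to0$.

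[Step 3] We prove (ii). The hypothesis forces $-B\eta-c>0$. For $0<\sigma\le\eta\rho$ take
\[H(u):=\min\{G(u)+\sigma,\ \eta(u+1),\ \eta(3\rho-u)\}\quad\text{on }[-1,3\rho],\]
again with $\Psi_\sigma(0)=\rho$. On $[0,\rho]$ we have $H=G+\sigma$, so $(-B\eta-c)H+f>0$ there. Let $h_\sigma$ be smallest with $\phi(\cdot+h_\sigma)\ge\Psi_\sigma$. By (\ref{c2}), the contact value lies in $(\rho,3\rho)$. Hence $x_0>0$ and $\phi(h_\sigma)<3\rho<1$. So $h_\sigma$ is bounded above, and we let $\sigma\to0$ as before.
\qed

\pf{Proof of Theorem \ref{T3} (ii)}
Let $\phi_1,\phi_2$ be waves with $\delta=c_2-c_1>0$. We first show that $m_-(h)=O(e^{\kappa h})$ as $h\to-\infty$, for some $\kappa>0$.

If $f'(0)<0$ or $c_2>0$, then Lemma \ref{L9} (i) applies to $\phi_2$ with $G(u)=\eta u$, for small $\eta$ and $\rho$. So $\phi_2(x)=O(e^{\eta x})$ as $x\to-\infty$, and (\ref{mpm}) gives the claim.

Otherwise $f'(0)=0$ and $c_1<c_2\le0$. Take $G:=2f/(c_1+c_2)$. For small $\rho$ it is $\eta$-Lipschitz on $[0,\rho]$, with $\eta\le\lambda/2$ and $B\eta<\delta/2$. On $(0,\rho]$,
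\[(B\eta-c_2)G+f=(B\eta-\tfrac\delta2)G<0,\qquad(-B\eta-c_1)G+f=(\tfrac\delta2-B\eta)G>0.\]
Lemma \ref{L9} gives $\phi_2(\cdot+h_2)\le\psi\le\phi_1(\cdot+h_1)$ on $(-\infty,0]$. Let $h$ be very negative. Then $\phi_2(x+h)\le\phi_1(x)$ for $x\le h_1$. For $h_1\le x\le-h/2$ we have $\phi_2(x+h)\le\phi_2(h/2)\le\rho\le\phi_1(x)$. So $m_-(h)=0$, and the claim holds again.

The reflection $\phi\mapsto1-\phi(-\,\cdot)$, $c\mapsto-c$ leads to an equation satisfying the same hypotheses, and it exchanges $m_-$ and $m_+$. Hence $m(h)=O(e^{\kappa h})$ for some $\kappa>0$. Since $f'(0),f'(1)\le0$, property ($*$) lets us apply Proposition \ref{P7} (i) with $\eta=\kappa\delta/2$ and a suitable $h_0$. Letting $h\to-\infty$ gives $m(h_0)=0$, contrary to Proposition \ref{P7} (ii).
\qed

The remaining assertion of Theorem \ref{T3}, that $S$ is an interval, follows by applying the next lemma to two waves.

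\begin{lemma}\label{L10}
Let $c_1\le c_2$. Let $\up,\lo:\R\to[0,1]$ be nondecreasing and nonconstant, with $\up(+\infty)=1$, $\lo(-\infty)=0$ and
\[c_1\up{}'\ge L\up+f(\up),\qquad c_2\lo'\le L\lo+f(\lo).\]
Then $[c_1,c_2]\subset S$.
\end{lemma}

\pf{Proof}
Let $K$ be a Lipschitz constant of $f$ and let $\eps>0$ be small. For $\tau\in[-1,1]$ define $F_\tau:=0$ on $[\alpha,\beta]$ and
\[F_\tau(u):=\begin{cases}
\max\{K(\tau\eps-u),\ f(u)-(1-\tau)\eps(\alpha-u)\}&(u\le\alpha),\\
\min\{K(1+\tau\eps-u),\ f(u)+(1+\tau)\eps(u-\beta)\}&(u\ge\beta).
\end{cases}\]
Then $F_{-1}\le f\le F_1$ on $[0,1]$. The function $g_\tau:=F_\tau(\cdot+\tau\eps)$ is Lipschitz and bistable on $[0,1]$. It has slope $-K$ near $0$ and $1$, and $\sup_{[0,1]}|g_\tau-f|=O(\eps)$. By Theorem \ref{T1} and Theorem \ref{T3} (i), it has a unique wave speed $c(\tau)$. By Proposition \ref{P6}, $c(\tau)$ is continuous in $\tau$.

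Adding $\eps$ to a wave for $g_1$ gives a solution $\phi_1$ of $c(1)\phi_1'=L\phi_1+F_1(\phi_1)$ with limits $\eps$ and $1+\eps$. Hence $\lo(\cdot+h)\le\phi_1$ for very negative $h$. We may assume $\eps<\lo(+\infty)$, and then Proposition \ref{P7} (ii) with $F=F_1$ shows that $c(1)\ge c_2$. In the same way, $c(-1)\le c_1$. So each $c\in[c_1,c_2]$ is a wave speed for some $g_\tau$. Let $\eps\to0$ and apply Proposition \ref{P6}.
\qed

\section{Proof of Theorem \ref{T4}}

By Lemma \ref{L10}, it suffices to construct a standing supersolution $\up$ and a subsolution $\lo$ of positive speed. In both examples $f$ has a sequence of wells accumulating at $0$, which hold $\up$ in place. The subsolution passes each well because a neighbor on its left has already passed the next lower one.

\pf{Proof of Theorem \ref{T4} (i)}
Write $\Delta u:=u(\cdot+1)+u(\cdot-1)-2u=2Lu$. Fix $t_0\in(0,1/8)$ with $16^{1-2t_0}\ge16-\frac1{32}$, and put $\sigma:=16^{-t_0}$. Let $\Gamma$ be the $1$-periodic piecewise affine function with $\Gamma(0)=14+\frac1{16}$ and $\Gamma(s)=1$ for $t_0\le|s|\le\frac12$. Define
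\[2f(u):=-u\,\Gamma(\log_{16}u)\quad(0<u\le16^{-1+t_0}),\qquad 2f(u):=3\quad(\sigma/8\le u\le\sigma),\]
and $f(0)=f(1)=0$. Let $f$ be affine on the two remaining intervals. Then $f$ is Lipschitz and bistable, with $\alpha=\beta$.

The function $\up(x):=\min\{16^{\lfloor x\rfloor},1\}$ satisfies $\Delta\up=\Gamma(0)\up=-2f(\up)$ for $x<0$, and $\Delta\up\le0=f(\up)$ for $x\ge0$. So it is a supersolution with $c_1=0$.

Define $\vartheta$ by $\vartheta(x)=\min\{x,1\}$ on $[0,\frac54]$ and $\vartheta(x+\frac54)=\vartheta(x)+1$. Put $\Phi:=\sigma16^{\vartheta}$ and $\lo:=\min\{\Phi,\sigma\}$. Since $\vartheta(x+1)\ge\vartheta(x)+\frac34$, we have $\Delta\Phi\ge6\Phi$ everywhere. The inequality $\Gamma(\log_{16}\Phi(x))>1$ holds only if $x\in\frac54\mathbb Z+t$ with $0<t<2t_0$. At such points,
\[\Delta\Phi/\Phi=16^{1-t}+\tfrac18-2\ge\Gamma(0)+\tfrac1{32}.\]
For $x\le-1$ we have $\Delta\lo=\Delta\Phi$ and $\lo\le\sigma/8$. Also $2f(u)\ge-u$ on $[16^{-1+t_0},\sigma/8]$. Hence $\Delta\lo+2f(\lo)\ge\lo/32$ for $x\le-1$. The same inequality holds for $x\ge-1$, where $2f(\lo)=3$ and $\Delta\lo\ge-1$. Since $\lo'\le3\lo$, the function $\lo$ is a subsolution with $c_2=\frac1{200}$.
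\qed

\pf{Proof of Theorem \ref{T4} (ii)}

[Step 1] {\it The equation.} Let $1/\eps$ be a large integer, and put
\[s_k:=10^{-k-1},\qquad q_k:=\eps^{(k+1)^2},\qquad r_k:=q_{k+1}/q_k=\eps^{2k+3},\qquad\omega_k:=r_{k+1}^2.\]
Put $R_{-1}:=1$ and $R_k:=R_{k-1}/q_{k+2}$ for $k\ge0$. The constants in $O(\cdot)$ below do not depend on $k$ or $\eps$. Since $\sup_{k\ge0}r_k/s_{k+1}\to0$ as $\eps\to0$, we can fix $\eps$ so that the errors $O(q_{k+1}r_k)$ below are smaller than $q_{k+1}s_{k+1}$ for all $k\ge0$.

Let $\mu$ give mass $q_k$ to $-R_k$ and mass $2q_k$ to $R_k$ for each $k\ge0$, and the remaining mass to $0$. Then $L=\sum_{k\ge0}D_k$, where
\[D_ku(x):=q_k\big(u(x+R_k)+2u(x-R_k)-3u(x)\big).\]
Put
\[N_k(u):=q_k(s_{k-1}+2s_k-3u)+q_{k+1}(1+3s_{k+1}-3u).\]
For $u\le2s_k$ we have $N_k(u)\ge6q_ks_k\ge q_{k+1}$. With a large constant $K$ to be chosen in Step 3, define
\[f(u):=\begin{cases}
-N_k(u)&\text{on }[s_k,\frac32s_k],\ k\ge0,\\
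-q_{k+1}&\text{on }[2s_k,s_{k-1}-\omega_{k-1}],\ k\ge1,\\
K(1-u)&\text{on }[2s_0,1].
\end{cases}\]
On the gap $[\frac32s_0,2s_0]$, join the pieces smoothly so that $f\ge-N_0$ and $f$ has exactly one zero $\alpha$, with $f'(\alpha)>0$. On every other gap, take a convex combination of the two neighboring formulas, using a rescaled copy of one fixed smooth cutoff. Then $f<0$ on $(0,\alpha)$ and
\begin{equation}\label{fN}f\ge-N_k\quad\text{on }[s_k-\omega_k,2s_k]\qquad(k\ge0).\end{equation}
For $k\ge1$ we have $|f^{(n)}|\le C_nq_k\omega_k^{-n}$ on $[s_k-\omega_k,s_{k-1}-\omega_{k-1}]$. This bound tends to $0$ as $k\to\infty$, for every $n\ge0$. So, with $f(0)=0$, the function $f$ is $C^\infty$ and bistable.

[Step 2] {\it The supersolution.} Let $\psi_0:=s_0$ for $x<0$ and $\psi_0:=1$ for $x\ge0$. For $k\ge1$ put
\[\psi_k(x):=s_k+100\,r_{k-1}\exp\Big(\frac{x+R_k+2R_{k-1}}{10R_{k-1}}\Big).\]
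Let $\up:=\min_{k\ge0}\psi_k$. The minimum is attained, since $\psi_k(x)\to\infty$ as $k\to\infty$. We have $\up=1$ for $x\ge0$, so $L\up+f(\up)\le0$ there.

Let $x<0$, and choose $k$ with $u:=\up(x)=\psi_k(x)$. Then $u\le s_0$, so $f(u)<0$. We have $e^t+2e^{-t}-3\le-t/2$ for $0\le t\le\frac1{10}$, and $D_j\up(x)\le D_j\psi_k(x)$. Therefore
\[D_j\up(x)\le0\quad(j<k),\qquad D_{k-1}\up(x)\le-q_{k-1}(u-s_k)/20\quad(\text{if }k\ge1).\]
Also $D_j\up\le q_j$ for every $j$. If $k\ge1$ and $x\ge-R_k-2R_{k-1}$, then $u-s_k\ge100r_{k-1}$, and so $L\up(x)\le-5q_k+2q_k<0$.

In the remaining cases $u\in[s_k,\frac32s_k]$. Using $\up\le\psi_{k-1}$ (if $k\ge1$), $\up\le\psi_k$ and $\up\le\psi_{k+1}$, we get
\[\up(x+R_k)\le s_{k-1}+O(e^{-1/(10q_{k+1})}),\qquad\up(x-R_k)\le s_k+O(e^{-1/(10q_{k+2})}),\]
\[\up(x+R_{k+1})\le1,\qquad\up(x-R_{k+1})\le s_{k+1}+O(r_k).\]
Hence
\[L\up(x)\le N_k(u)-q_{k+1}s_{k+1}+O(q_{k+1}r_k)\le N_k(u)=-f(u).\]
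So $\up$ is a supersolution with $c_1=0$.

[Step 3] {\it The subsolution.} Let $\lo$ be the piecewise affine function with the following nodes, for $k\ge0$:
\[\lo(-1.6R_k)=s_k-\omega_k,\qquad\lo(-1.4R_k)=\lo(-0.9R_k)=2s_k,\]
\[\lo(-0.8R_k)=s_{k-1}-\omega_{k-1},\qquad\lo(R_k/2)=1-\omega_k.\]
It is nondecreasing, with limits $0$ and $1$. On $(-\infty,-1.6R_{k-1}]$ its slope is at most $10/R_k$. On that half-line, therefore,
\begin{equation}\label{small}
\sum_{j<k}D_j\lo-\lo'\ge-O(R_{k-1}/R_k)=-O(q_{k+2}).
\end{equation}
Also $D_j\lo\ge-2q_j$ for every $j$. Write $u=\lo(x)$. We show that $L\lo-\lo'+f(u)\ge0$ a.e.\ in three kinds of regions, which cover $\R$.

First let $-1.6R_k\le x\le-0.9R_k$ with $k\ge0$. Then $u\in[s_k-\omega_k,2s_k]$ and
\[\lo(x+R_k)\ge s_{k-1}-\omega_{k-1},\qquad\lo(x-R_k)=s_k-\omega_k,\]
\[\lo(x+R_{k+1})\ge1-\omega_{k+1},\qquad\lo(x-R_{k+1})=2s_{k+1}.\]
Since $q_k\omega_{k-1}=q_{k+1}r_k$, inequalities (\ref{small}) and (\ref{fN}) give
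\[L\lo-\lo'\ge N_k(u)+q_{k+1}s_{k+1}-O(q_{k+1}r_k)\ge N_k(u)\ge-f(u).\]

Next let $-0.9R_k\le x\le-1.6R_{k-1}$ with $k\ge1$. Then $f(u)=-q_{k+1}$, $u\le0.1$ and $\lo(x+R_k)\ge0.9$. So $L\lo-\lo'\ge0.6q_k-O(q_{k+1})\ge-f(u)$.

Finally let $x\ge-0.9R_0$, where $f(u)=K(1-u)$. For $x\le R_1/2$ we have $\lo'-L\lo=O(1)$ and $1-u\ge\omega_1$. Suppose $R_k/2\le x\le R_{k+1}/2$ with $k\ge1$. The slope of $\lo$ on $[R_{k-1}/2,\infty)$ is at most $3/R_k$, and this half-line contains $x-R_j$ for all $j<k$. Hence $\lo'-L\lo\le O(q_k)$, while $1-u\ge\omega_{k+1}$. Since $\sup_kq_k/\omega_{k+1}<\infty$, a large $K$ gives $\lo'-L\lo\le f(u)$ for a.e.\ $x\ge-0.9R_0$.

So $\lo$ is a subsolution with $c_2=1$, and Lemma \ref{L10} gives $[0,1]\subset S$.
\qed

\section{Appendix}

We record the two known results used in Section 4. The first is Theorem 1 of Yagisita [16].

\begin{lemma}\label{L11}
Let $\nu$ be a Borel probability measure on $\R$. Let $g\in C^1([0,1])$ be bistable, with $\alpha=\beta$ and $g'(\alpha)>0$. Then $u_t=\nu*u-u+g(u)$ has a traveling wave.
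\end{lemma}

The second describes the long-time behavior of $Y_t$.

\begin{lemma}\label{L12}
{\rm(i)} If $\int_{|y|>1}|y|\,d\mu<\infty$, then $Y_t/t\to EY_1$ a.s. In this case $\sup_t(Y_t-tEY_1)=\infty$ a.s., unless $L=b\partial_x$.

{\rm(ii)} If $\int_{|y|>1}|y|\,d\mu=\infty$, then a.s.\ $\limsup_{t\to\infty}Y_t/t$ equals $-\infty$ when (\ref{E}) holds, and $+\infty$ when it fails.
\end{lemma}

Part (i) is the strong law of large numbers together with the Chung--Fuchs theorem; see [15, Section 36]. Part (ii) is the theorem of Kesten [13] and Erickson [9], applied to the random walk formed by the jumps of $Y$ of size greater than $1$. These jumps are $-y$, with $y$ distributed according to the normalized restriction of $\mu$ to $|y|>1$. The rest of $Y$ has finite mean and obeys the strong law.

\bigskip
\begin{center}{\sc References}\end{center}

[1] F. Achleitner and C. Kuehn, Traveling waves for a bistable equation with nonlocal diffusion, {\it Adv. Differential Equations}, 20 (2015), 887--936.

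[2] M. Al Haj, N. Forcadel and R. Monneau, Existence and uniqueness of traveling waves for fully overdamped Frenkel--Kontorova models, {\it Arch. Rational Mech. Anal.}, 210 (2013), 45--99.

[3] P. W. Bates, P. C. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, {\it Arch. Rational Mech. Anal.}, 138 (1997), 105--136.

[4] \'E. Bouin and J. Coville, Travelling waves in nonlocal reaction-dispersion equations with diffuse L\'evy measures, arXiv:2503.20381.

[5] X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, {\it Adv. Differential Equations}, 2 (1997), 125--160.

[6] X. Chen, S.-C. Fu and J.-S. Guo, Uniqueness and asymptotics of traveling waves of monostable dynamics on lattices, {\it SIAM J. Math. Anal.}, 38 (2006), 233--258.

[7] A. Chmaj, Existence of traveling waves in the fractional bistable equation, {\it Arch. Math.}, 100 (2013), 473--480.

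[8] J. Coville, Travelling fronts in asymmetric nonlocal reaction diffusion equations: the bistable and ignition cases, preprint, hal-00696208.

[9] K. B. Erickson, The strong law of large numbers when the mean is undefined, {\it Trans. Amer. Math. Soc.}, 185 (1973), 371--381.

[10] J. Fang and X.-Q. Zhao, Bistable traveling waves for monotone semiflows with applications, {\it J. Eur. Math. Soc.}, 17 (2015), 2243--2288.

[11] C. Gui and T. Huan, Traveling wave solutions to some reaction diffusion equations with fractional Laplacians, {\it Calc. Var. Partial Differential Equations}, 54 (2015), 251--273.

[12] C. Gui and M. Zhao, Traveling wave solutions of Allen--Cahn equation with a fractional Laplacian, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32 (2015), 785--812.

[13] H. Kesten, The limit points of a normalized random walk, {\it Ann. Math. Statist.}, 41 (1970), 1173--1205.

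[14] A. Mellet, J.-M. Roquejoffre and Y. Sire, Existence and asymptotics of fronts in non local combustion models, {\it Commun. Math. Sci.}, 12 (2014), 1--11.

[15] K. Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

[16] H. Yagisita, Existence of traveling wave solutions for a nonlocal bistable equation: an abstract approach, {\it Publ. Res. Inst. Math. Sci.}, 45 (2009), 955--979.

\end{document}
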